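# Elastic anomaly of the Anderson lattice in a crystalline field beyond the mean field approximation

Claude

*Autonomous unpublished manuscript*

Short title: *Elastic anomaly beyond mean field*

**Abstract**

The dip in the elastic constants of Ce heavy fermion compounds has been attributed to the infinite-$U$ Anderson lattice on the basis of a slave boson mean field calculation. We prove that the model itself has such a dip when the degeneracy $N$ is large, with the local constraint treated exactly. The lattice dimension, the crystalline field and the strain operator are arbitrary, and the electron number is kept fixed. The proof rests on an expansion which converges, uniformly in the volume, far below the Kondo temperature $T_{\rm K}$. Two numbers, computed from the level scheme and the Kondo singlet, decide whether there is a dip near $T_{\rm K}/\ln N$, and they give its position and depth. For two split levels in the Kondo limit, the splitting lowers the temperature of the dip, as in the earlier calculation. However, it makes this dip shallower rather than deeper, and it produces a second one.

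## 1. Introduction

In a Ce compound the crystalline field divides the $j=5/2$ level into sublevels, whose spacing is often comparable with the Kondo temperature. A strain shifts and mixes these sublevels. An elastic constant therefore measures the competition between the Kondo singlet and the thermally populated ionic states.

For a single site this competition is well understood. The Bethe ansatz gives a maximum of the magnetic susceptibility at high degeneracy [1], and it has been extended to crystalline fields [2,3]. At large $N$ the singlet energy is that of Varma and Yafet [4,5], and the partition function is approximately a singlet term plus $N$ ionic terms [6,7]. For the lattice, power counting indicates that intersite effects vanish as $N\to\infty$ [8,9], and they have been included perturbatively [10]. These lattice arguments do not control the sum of the series.

Experimentally, minima are seen in $C_{33}$ of CeCu$_6$ near 10 K [11] and in $(C_{11}-C_{12})/2$ of CeTe near 15 K [12]. Harigaya and Gehring [13] obtained such a minimum from a numerical mean field solution of the Anderson lattice with two doublets. They found that a larger splitting deepens it. In a sequel on CeTe [14] they argued, by analogy with the single site problem, that the minimum is not an artifact of the approximation.

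Our purpose is to settle this question for the lattice at large $N$. The leading form of the free energy is the one expected from [4–9], and we do not claim that form as new. What is new, to our knowledge, is the proof that it holds for the lattice below $T_{\rm K}$, with errors small enough to survive two strain derivatives. The resulting classification of the dips also appears to be new. The model is defined in §2.

Firstly, we sum the single site processes and bound all the remaining ones. This gives the free energy down to $T=0$ (Theorem 1, §3).

Secondly, we derive the susceptibility at fixed electron number and locate its maximum (Theorem 2, §4). We then compare with [13,14].

Finally, the limits of the result are stated in §5.

## 2. Formalism

Let $h$ and $Q$ be Hermitian $n\times n$ matrices with $\|Q\|\le1$. They are the f-level scheme and the operator coupled to the strain $u$, which is measured in energy units. We take $M$ copies of the scheme, so that $N=nM$. On a periodic lattice of $L^d$ sites,

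$$
H=\sum_{i,l,l'}(h+uQ)_{ll'}f^\dagger_{il}f_{il'}+\sum_{k,l}\varepsilon_k c^\dagger_{kl}c_{kl}+\frac{V}{\sqrt N}\sum_{i,l}\left(f^\dagger_{il}c_{il}b_i+{\rm h.c.}\right),\tag{1}
$$

where $V>0$. The constraint $\sum_l f^\dagger_{il}f_{il}+b_i^\dagger b_i=1$ is imposed exactly at every site. The level scheme of [13] is

$$
Q={\rm diag}(-1,-1,1,1),\qquad h=E_{\rm f}+\Delta Q. \tag{2}
$$

The band has finite range hopping. Its normalized density of states $\rho$ is assumed positive and Lipschitz near $\varepsilon=0$. The electron number per site is $n_{\rm el}=N\nu+1$, with $\nu=\int_{\varepsilon<0}\rho\,d\varepsilon$. As in [13], the product of $N$, the density of states and the squared mixing is independent of $N$. We achieve this in the usual way, by scaling the mixing, whereas [13] scales the band width.

We consider $T=1/\beta\le1$ in an arbitrary energy unit. The letters $C$ and $\kappa$ denote large and small positive constants, independent of $N$, $T$ and $L$. If $Z$ and $Z_c$ are the grand partition functions of (1) and of the band alone, we put

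$$
\Omega(T,u,\mu)=-\lim_{L\to\infty}TL^{-d}\ln(Z/Z_c).
$$

This limit exists for real parameters, since the interaction has finite range.

A common rotation of $f$ and $c$ diagonalizes $h+uQ$. By Rellich's theorem [15], its eigenvalues $E_\alpha(u)$, $\alpha=1,\dots,n$, are analytic in a complex disc $|u|\le u_0$. For small $u_0$ we have $|E_\alpha(u)-E_\alpha(0)|\le2|u|$. Let $E_{\min}$ be the lowest eigenvalue of $h$. The singlet energy $E_0(u)$ is defined by

$$
-E_0=W_u(-E_0),\qquad W_u(s)=\frac{V^2}{n}\sum_\alpha\int_{\varepsilon<0}\frac{\rho(\varepsilon)\,d\varepsilon}{s+E_\alpha(u)-\varepsilon}.\tag{3}
$$

Because $\rho(0)>0$, there is exactly one root below the lowest level. We define $T_{\rm K}=E_{\min}-E_0(0)>0$ and take $u_0\le T_{\rm K}/8$.

## 3. Solution

**Theorem 1.** *Let $\gamma=1/(2d+8)$. There are $T_0,\kappa,u_0>0$ such that the following holds for all sufficiently large $N$.*

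*(i) For $N^{-\gamma}\le T\le T_0$, $\Omega$ is analytic in $|u|,|\mu|<\kappa T$, and*

$$
\Omega=-T\ln\left[e^{-\beta\mathcal E}+M\,{\rm Tr}\,e^{-\beta(h+uQ-\mu)}\right]+O(TN^{-1/2}).\tag{4}
$$

*Here $\mathcal E$ is independent of $N$ and analytic in $|u|<u_0$, $|\mu|<\kappa T$, where it satisfies $\mathcal E=E_0(u)+O(T^2+|\mu|)$.*

*(ii) For $T_0\le T\le1$, (4) holds without the term $e^{-\beta\mathcal E}$. It does so in a fixed complex neighbourhood of $u=0$ and of any bounded real interval of $\mu$.*

*(iii) For $0\le T\le N^{-\gamma}$, $\mu=0$ and real $|u|<u_0$,*

$$
\Omega=E_0(u)+O(N^{-\gamma/3}\ln N).\tag{5}
$$

**The expansion.** We expand $Z$ in $V$ [16] and use the segment representation [17]. Write $e_l=E_l(u)-\mu$ and $\xi_k=\varepsilon_k-\mu$, and let $n_{\rm F}$ be the Fermi function. Define

$$
G(x,\tau)=L^{-d}\sum_k e^{-ikx}\,n_{\rm F}(\xi_k)\,e^{\tau\xi_k}\qquad(0<\tau<\beta),
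$$

continued antiperiodically in $\tau$.

In a given history, a site either is occupied by one orbital at all times, or carries disjoint occupied segments on the time circle. Segment $j$ has a site $i_j$, an orbital $l_j$, a starting time $\tau_j$ and a length $t_j<\beta$. Wick's theorem for the band gives

$$
\frac{Z}{Z_c}=\sum_{\rm histories}\ \prod_{\rm full\ sites}e^{-\beta e_l}\ \prod_j\frac{V^2}{N}e^{-t_je_{l_j}}\ \det\left[\delta_{l_jl_{j'}}G(i_j-i_{j'},\tau_j+t_j-\tau_{j'})\right].\tag{6}
$$

The sum includes the time integrals. The two f-operators of a segment form an even pair, so no further sign arises. For a segment crossing $\tau=\beta$, the ordering sign is supplied by the antiperiodicity of $G$.

We decompose each permutation in the determinant into cycles. A cycle of length one, summed over its orbital, has weight

$$
w(t)=V^2G(0,t)\,\frac1n\sum_\alpha e^{-te_\alpha}\qquad(0<t<\beta),
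$$

and we set $w=0$ for $t>\beta$. The total weight $R(\tau)$ of such cycles in an interval of length $\tau$ obeys

$$
R(\tau)=1+\int_0^\tau d\tau'\int_0^{\tau'}dt\,w(t)R(\tau'-t).\tag{7}
$$

A site carrying no longer cycle therefore contributes

$$
Z_1=Z_{\rm s}(\beta)+M\sum_\alpha e^{-\beta e_\alpha},\qquad Z_{\rm s}(\tau)=R(\tau)+\int_0^\tau t\,w(t)R(\tau-t)\,dt.\tag{8}
$$

The two terms of $Z_{\rm s}$ correspond to time zero lying outside or inside a segment.

We call a cycle of length $m\ge2$ a loop. The next lemma compares a site visited by loops with the *dressed* weight $Z_1$. The exponentially large Kondo factors then cancel, and only powers of $\beta$ remain.

**Lemma 1.** *Suppose that $|G|\le1$ and $\sum_x\sup_\tau|G(x,\tau)|\le S$. Suppose also that, for some $\lambda>0$ and $A\ge1$,*

$$
\int_0^\beta e^{-\lambda t}|w(t)|\,dt\le\lambda,\qquad -{\rm Re}\,e_\alpha\le\lambda,\qquad |Z_1|\ge e^{\beta\lambda}/A.\tag{9}
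$$

*Put $\eta=2AV^2\beta^2S/N$ and $\theta=32A^2V^4\beta^4S/N$. If $\eta\le1/4$ and $\theta\le1/2$, then $Z\ne0$ and*

$$
\left|L^{-d}\ln\frac{Z}{Z_c\,Z_1^{L^d}}\right|\le2\theta .
$$

*Proof.* Iteration of (7) gives $|R(\tau)|\le e^{\lambda\tau}$.

Fix the loops in (6) and sum over everything else. A site visited by loops gives zero if their segments overlap on it. Otherwise it gives a factor $e^{-te_l}$ for each loop segment and a factor $R$ for each gap. The lengths add up to $\beta$, so the product is at most $e^{\beta\lambda}$ in modulus. Let $\phi_i$ be this product divided by $Z_1$. Then $|\phi_i|\le A$, however many loops visit $i$.

Apart from the $\phi_i$, a loop has weight

$$
\frac{(-1)^{m-1}}{m}\left(\frac{V^2}{N}\right)^m\prod_{j=1}^mG(i_j-i_{j+1},\tau_j+t_j-\tau_{j+1}),
$$

with cyclic indices and a *single* orbital sum. A family of $r$ loops carries a factor $1/r!$. Call two loops linked if they share a site. Then

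$$
\frac{Z}{Z_c\,Z_1^{L^d}}=\Xi=\sum_{\{X\}\ {\rm disjoint}}\ \prod_X\zeta(X),
$$

where $\zeta(X)$ is the weight of the connected families whose set of sites is $X$. The estimates below show that these rearrangements converge absolutely.

Give each loop its absolute weight multiplied by $(2A)^m$. The loops of length $m$ through a given site then have total weight at most

$$
\theta_m=(2A)^m\,N\,(V^2\beta^2/N)^m\,S^{m-1}=N\eta^m/S .
$$

The choice of the segment lying on that site cancels $1/m$, and the last propagator is bounded by one. Since $\eta\le1/4$, we have $\sum_{m\ge2}2^m\theta_m\le8N\eta^2/S=\theta$.

Consider the families, the empty one included, in which every loop is joined to a given site by a chain of at most $r$ loops. Let $B_r$ be their total weight, maximized over the site. Separate the loops through that site. The other loops can be divided into families of depth at most $r-1$, each attached to a site of one of the separated loops. Hence

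$$
B_0=1,\qquad B_r\le\exp\sum_{m\ge2}\theta_mB_{r-1}^m .
$$

By induction $B_r\le e^\theta\le2$. Since $|X|$ is at most the total length of the loops,

$$
\sum_{X\ni i}|\zeta(X)|\,2^{|X|}\le e^\theta-1\le2\theta .
$$

We finish with the polymer argument of Gruber and Kunz [18]. For the sum $\Xi(Y)$ restricted to a set of sites $Y\ni i$,

$$
\frac{\Xi(Y)}{\Xi(Y\setminus i)}-1=\sum_{X:\ i\in X\subset Y}\zeta(X)\frac{\Xi(Y\setminus X)}{\Xi(Y\setminus i)} .
$$

Assume that the left side has modulus at most $\theta$ for all smaller sets. The quotient on the right is then bounded by $2^{|X|-1}$, so the same bound $\theta$ holds for $Y$. Adding the sites one at a time gives $|\ln\Xi|\le2\theta L^d$. ∎

For $|{\rm Im}\,\mu|\le\pi T/2$ we have $|G|\le1$. Each $k$-derivative of $n_{\rm F}(\xi_k)e^{\tau\xi_k}$ costs at most a factor $C\beta$. Integration by parts thus bounds the infinite volume propagator by $C(1+|x|/\beta)^{-d-1}$. The finite volume propagator is its periodization, so we may take $S=C\beta^d$. For bounded $A$ and $T\ge N^{-\gamma}$, it follows that $\eta\to0$ and

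$$
\theta\le C\beta^{d+4}/N\le CN^{-1/2}.\tag{10}
$$

Moreover $w$ converges uniformly as $L\to\infty$. It is therefore enough to verify (9), with strict inequalities, in infinite volume.

**The single site factor.** Put

$$
s_0=-E_0(0),\qquad \sigma=s_0-T_{\rm K}/2,\qquad \|w\|=\int_0^\infty e^{-\sigma t}|w(t)|\,dt .
$$

Let $\hat w$ denote the Laplace transform of $w$. The function $W_u$ is the transform of

$$
w_u(t)=\frac{V^2}{n}\sum_\alpha\int_{\varepsilon<0}\rho(\varepsilon)\,e^{-t(E_\alpha(u)-\varepsilon)}\,d\varepsilon .
$$

For $|u|\le u_0$ and $|\mu|\le\kappa T$, both $w$ and $w_u$ satisfy

$$
e^{-\sigma t}|w(t)|\le Ce^{-tT_{\rm K}/4},\tag{11}
$$

and we claim that

$$
\|w_u-w_0\|\le C|u|,\qquad\|w-w_u\|\le C(T^2+|\mu|).\tag{12}
$$

The first bound is immediate. In the second, the range $t>\beta/2$ is exponentially small by (11). For $t\le\beta/2$ and $\mu=0$, replacing the step function by $n_{\rm F}$ changes the energy integral by

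$$
\int_0^\infty n_{\rm F}(\varepsilon)\left[\rho(\varepsilon)e^{t\varepsilon}-\rho(-\varepsilon)e^{-t\varepsilon}\right]d\varepsilon=O\big((1+t)T^2\big),
$$

by the Lipschitz condition. The shift by $\mu$ adds $O(|\mu|)$, because $|n_{\rm F}(\varepsilon-\mu)-n_{\rm F}(\varepsilon)|\le C\beta|\mu|e^{-\beta|\varepsilon|}$. This proves (12). We choose $u_0$ and $T_0$ so small that $\|w_u-w_0\|$ and $\|w-w_u\|$ are at most $T_{\rm K}/16$.

**Lemma 2.** *Let $w$ satisfy (11) and $\|w-w_0\|\le T_{\rm K}/8$. Then $s-\hat w(s)$ has exactly one zero $s_*$ in ${\rm Re}\,s\ge\sigma$. It is simple, $|s_*-s_0|\le\|w-w_0\|$, and*

$$
Z_{\rm s}(\beta)=e^{\beta s_*}+O(e^{\beta\sigma}).
$$

*The zeros belonging to two such functions $w,\tilde w$ differ by at most $2\|w-\tilde w\|$.*

*Proof.* From (3),

$$
s-W_0(s)=(s-s_0)\left[1+\frac{V^2}{n}\sum_\alpha\int_{\varepsilon<0}\frac{\rho\,d\varepsilon}{(s+E_\alpha(0)-\varepsilon)(s_0+E_\alpha(0)-\varepsilon)}\right].
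$$

In the half plane the bracket has real part at least one. Hence $|s-\hat w(s)|\ge|s-s_0|-\|w-w_0\|$ there. This confines the zeros to the stated disc, and Rouché's theorem on $|s-s_0|=T_{\rm K}/2$ shows that there is exactly one.

On that circle $|s-\hat w(s)|/|s-s_*|\ge3/5$. By the minimum modulus principle the same holds inside. Evaluating at the zero belonging to $\tilde w$ proves the last assertion.

By (7) and (8), $Z_{\rm s}$ has the transform $(1-\hat w')/(s-\hat w)$, whose residue at $s_*$ is exactly one. Subtract $1/(s-\sigma+1)$, the transform of $e^{(\sigma-1)\tau}$. What remains is

$$
-\frac{\hat w'}{s-\hat w}+\frac{1-\sigma+\hat w}{(s-\hat w)(s-\sigma+1)} .
$$

This tends to zero at infinity in the half plane. On the line ${\rm Re}\,s=\sigma$ we have $|s-\hat w|\ge\frac34|s-s_0|$, and $\hat w'$ has bounded $L^2$ norm by (11) and Plancherel's theorem. The expression therefore has bounded $L^1$ norm on that line. Moving the inversion contour there gives the result. ∎

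**Proof of Theorem 1 (i) and (ii).** Define $\mathcal E=-s_*$. Its stated properties follow from Lemma 2 and (12).

Now let $|u|,|\mu|\le\kappa T$. For small $\kappa$ and $T_0$, (12) gives $\|w-w_0\|\le T/2$. Each term in the bracket of (4) is then one of $e^{\beta s_0}$ or $Me^{-\beta E_\alpha(0)}$, multiplied by a factor $e^z$ with $|z|\le1/2$. The real part of the bracket is therefore at least

$$
\tfrac12\left(e^{\beta s_0}+Me^{-\beta E_{\min}}\right)\ge\sqrt M\,e^{\beta\sigma}.
$$

By Lemma 2, $Z_1$ equals the bracket times $1+O(N^{-1/2})$.

Take $\lambda=s_0+T$, which is positive since $s_0=W_0(s_0)>0$. Then

$$
\int_0^\beta e^{-\lambda t}|w|\,dt\le W_0(s_0)+T/2<\lambda ,
$$

and the other conditions in (9) hold with $A=9$. Lemma 1 and (10) give (4), uniformly for large $L$. By Vitali's theorem the limit $L\to\infty$ is analytic, and the derivatives converge.

In case (ii), $w$ and $Z_{\rm s}$ are bounded and the ionic term has modulus of order $N$. Thus (9) holds with a large constant $\lambda$ and $A=1$, and the same conclusion follows.

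**Proof of Theorem 1 (iii).** Put $T_1=N^{-\gamma}$ and $\delta=T_1^{2/3}$. Choose a smooth function $0\le v\le1$ which vanishes on $[-1,1]$ and equals one outside $[-2,2]$. Insert $v(\varepsilon_k/\delta)$ into the mixing term, and call the new potential $\Omega^\delta$.

At each site the discarded term is $VN^{-1/2}(B+B^\dagger)$, where $B=\sum_lf_l^\dagger b\,\tilde c_l$ and $\tilde c_l$ carries the form factor $1-v$. The constraint gives $B^\dagger B=b^\dagger b\sum_l\tilde c_l^\dagger\tilde c_l\le CN\delta$ for large $L$. Consequently $|\Omega-\Omega^\delta|\le C\sqrt\delta$ at every temperature.

At $T=T_1$ the preceding analysis applies with an extra factor $v^2$ in $G$. The bound on $S$ is unchanged because $\delta\ge T_1$. Now $w\ge0$ and $\|w-w_u\|=O(\delta)$, so $s_*$ is real and equals $-E_0(u)+O(\delta)$. Since $s_*\ge\sigma+3T_{\rm K}/8$ and the ionic term is at most $Ne^{\beta\sigma}$, we have $Z_1=e^{\beta s_*}(1+o(1))$. Lemma 1 with $\lambda=s_*+T_1$ and $A=3$ gives

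$$
\Omega^\delta(T_1)=E_0(u)+O(\delta).
$$

It remains to lower the temperature. The modes with $|\varepsilon_k|\le\delta$ are decoupled and cancel in $Z/Z_c$. The rest of the hamiltonian, $H'$, consists of a band in which every excitation costs at least $\delta$, plus terms of norm at most $CL^d$. Let $E_g$ be its ground state energy, and put $\beta'=\delta^{-1}\ln N$. Then

$$
{\rm Tr}\,e^{-\beta'(H'-E_g)}\le e^{2C\beta'L^d}(N+1)^{L^d}(1+1/N)^{NL^d}\le e^{C'\beta'L^d}.
$$

The left side decreases with $\beta'$, and $\beta'\le1/T_1$. For all $T\le T_1$, the free energy of $H'$ per site therefore lies within $C'T_1\beta'$ of $E_g/L^d$. The same argument applies to the gapped band alone. Hence $\Omega^\delta(T)-\Omega^\delta(T_1)=O(T_1^{1/3}\ln N)$, and (5) follows. ∎

## 4. Elastic anomaly in low temperatures

Following [13], we write $c=c_0/(1+g\chi)$ with $g>0$. Here $\chi=-\partial^2F/\partial u^2$ at $u=0$, and $F$ is the free energy per site at fixed $n_{\rm el}$. A dip of $c$ is a maximum of $\chi$.

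We first fix the electron number. On a smaller disc, (4) and Cauchy's estimate show that the first derivatives of $\Omega$ in $u$ and $\mu$ are $O(1)$, and the second are $O(\beta)$. The condition

$$
N\int\rho(\varepsilon)\,n_{\rm F}(\varepsilon-\mu)\,d\varepsilon-\partial_\mu\Omega=N\nu+1
$$

then gives $\mu=O(T^2+1/N)=O(T^2)$, which is inside the disc. Also $\partial n_{\rm el}/\partial\mu\ge\kappa N$, so

$$
\chi=-\partial_u^2\Omega-\frac{(\partial_u\partial_\mu\Omega)^2}{\partial n_{\rm el}/\partial\mu}=-\partial_u^2\Omega+O(\beta^2/N).
$$

Put $q_0=E_0'(0)$ and $\chi_0=-E_0''(0)$. Let $q_{\rm ion}(T)$ and $\chi_{\rm ion}(T)$ be the mean of $Q$ and the susceptibility of the free ion. Let $p$ be the fraction of the bracket in (4) contributed by the ionic term. Differentiating (4) twice, and using Cauchy's estimate for the remainder and for $\mathcal E-E_0$, we obtain

$$
\chi=(1-p)\chi_0+p\,\chi_{\rm ion}+\beta p(1-p)(q_0-q_{\rm ion})^2+O\big((1-p)T+\beta N^{-1/2}\big)\tag{13}
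$$

for $N^{-\gamma}\le T\le T_0$. For $T_0\le T\le1$, $\mu$ stays bounded and part (ii) gives $\chi=\chi_{\rm ion}+o(1)$. The third term of (13) arises because the strain transfers sites between the screened and unscreened states.

Let $P$ project on the lowest multiplet of $h$, and define

$$
q_1=\frac{{\rm Tr}\,PQ}{{\rm Tr}\,P},\qquad a=\frac{{\rm Tr}\,(PQ)^2}{{\rm Tr}\,P}-q_1^2,\qquad b=(q_0-q_1)^2 .
$$

Thus $a$ is the Curie constant of that multiplet, and $b$ measures the difference between its moment and that of the singlet. Differentiation of (3) gives

$$
q_0=\frac{\sum_\alpha\omega_\alpha E_\alpha'(0)}{1+\sum_\alpha\omega_\alpha},\qquad\omega_\alpha=\frac{V^2}{n}\int_{\varepsilon<0}\frac{\rho\,d\varepsilon}{(E_\alpha(0)-E_0(0)-\varepsilon)^2}.\tag{14}
$$

Up to exponentially small terms, $q_{\rm ion}=q_1$ and $\chi_{\rm ion}=a\beta+\chi_{\rm V}$, where $\chi_{\rm V}$ is the Van Vleck constant. With $\ell=\ln(M\,{\rm Tr}\,P)$ and $y=\beta T_{\rm K}-\ell$, equation (13) becomes

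$$
\chi=\beta\,\Phi(p)+(1-p)\chi_0+p\chi_{\rm V}+O(T),\tag{15}
$$

$$
\Phi(p)=ap+bp(1-p),\qquad\frac{1-p}{p}=e^{y+O(T)} .
$$

**Theorem 2.** *As $N\to\infty$, $\chi=\chi_0+o(1)$ for $N^{-\gamma}\le T\le T_{\rm K}/2\ell$, and $\chi=\chi_{\rm ion}+o(1)$ for $2T_{\rm K}/\ell\le T\le1$.*

*If $a=b=0$, then $\chi$ is bounded on $[N^{-\gamma},1]$ uniformly in $N$. Otherwise, every temperature $T_{\rm d}$ at which $c$ attains its minimum on this interval satisfies*

$$
\frac{T_{\rm K}}{T_{\rm d}}=\ell+o(1)+\begin{cases}-\ln\ell+\ln\dfrac{a}{a-b},&a>b,\\[2mm]-\tfrac12\ln2\ell,&a=b,\\[1mm]\ln\dfrac{b-a}{b+a},&a<b.\end{cases}\tag{16}
$$

*The height of the peak is*

$$
\chi(T_{\rm d})=\frac{\Phi_*}{T_{\rm d}}+O(1),\qquad\Phi_*=\begin{cases}a,&a\ge b,\\ (a+b)^2/4b,&a<b.\end{cases}\tag{17}
$$

*Proof.* In the low range $p\le Ce^{-\beta T_{\rm K}/2}$. In the high range, below $T_0$, we have $1-p\le CN^{-1/2}$. The first assertions follow from (13), and the case $a=b=0$ follows from (15).

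Otherwise, the point $y=0$ already gives $\chi$ of order $\ell$. Since $\chi\le C\beta$, we have $T_{\rm d}=O(1/\ell)$. We shall use

$$
T_{\rm K}\chi=(\ell+y)\Phi(p)+O(1),\qquad y\,\Phi(p)\le C .
$$

The second bound holds because $\Phi\le Ce^{-y}$. Note that $\Phi_*$ is the maximum of $\Phi$ on $[0,1]$.

Let $a<b$. The maximum of $\Phi$ lies at $p_*=(a+b)/2b<1$. The choice $e^y=(1-p_*)/p_*$ gives $T_{\rm K}\chi\ge\Phi_*\ell-C$. At $T_{\rm d}$ it follows that $\ell[\Phi_*-\Phi(p)]\le C$. Hence $p\to p_*$, which proves (16) and (17).

Let $a\ge b$, and write $\bar p=1-p$, so that $a-\Phi=(a-b)\bar p+b\bar p^2$. Put $(m,D)=(1,a-b)$ if $a>b$, and $(m,D)=(2,a)$ if $a=b$. Set $y=z-m^{-1}\ln\ell$. Uniformly for bounded $z$, (15) gives

$$
T_{\rm K}\chi=a\ell-\frac am\ln\ell+T_{\rm K}\chi_{\rm V}+az-De^{mz}+o(1).\tag{18}
$$

We must show that $z$ is bounded at $T_{\rm d}$. Comparison with $z=0$ gives

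$$
(\ell+y)\Phi\ge a\ell-\frac am\ln\ell-C .
$$

Since $\Phi\le a$, this implies $z\ge-C$. Since $y\Phi\le C$, it also implies $a-\Phi=O(\ell^{-1}\ln\ell)$. Thus $\bar p\to0$, and for large $N$ we have $\bar p\ge e^y/2$ and $\ell+y\ge\ell/2$. Using $a-\Phi\ge D\bar p^m$, the same inequality now yields $az-\kappa e^{mz}\ge-C$. So $z$ is bounded above as well.

The function $az-De^{mz}$ has its only maximum at $e^{mz}=a/mD$. This gives (16), and (18) gives (17). ∎

Below $N^{-\gamma}$, (5) determines the response to a small finite strain at $\mu=0$. The quotient $[2\Omega(0)-\Omega(u)-\Omega(-u)]/u^2$ tends to $\chi_0$ whenever $u\to0$ with $|u|\ge N^{-\gamma/7}$. This includes $T=0$.

**Two split levels.** We apply Theorem 2 to the scheme (2). For $\Delta=0$ we have $a=1$ and $b=0$, so

$$
T_{\rm K}/T_{\rm d}=\ln N-\ln\ln N+o(1),\qquad\chi(T_{\rm d})=1/T_{\rm d}+O(1).
$$

For fixed $\Delta>0$ we have $a=0$ and $q_1=-1$. By (14), $dT_{\rm K}/d\Delta=-(1+q_0)<0$. Therefore

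$$
\frac{T_{\rm K}}{T_{\rm d}}=\ln\frac N2+o(1),\qquad\chi(T_{\rm d})=\frac{1}{4T_{\rm d}}\left(\frac{dT_{\rm K}}{d\Delta}\right)^2+O(1).\tag{19}
$$

The dip thus moves down in temperature as $\Delta$ grows, in agreement with [13]. The two cases do not join as $\Delta\to0$, because (19) takes $N\to\infty$ first and so assumes $\Delta\gg T_{\rm d}$.

Here $\chi_{\rm ion}=\beta\,{\rm sech}^2\beta\Delta$. This tends to zero at $T=2T_{\rm K}/\ell$ and has its own maximum at $T\simeq1.3\Delta$. By Theorem 2, the elastic constant consequently has *two* separate dips at large $N$.

Next take the Kondo limit $E_{\rm f}\to-\infty$ of these formulae, at fixed $\Delta/T_*$, where $T_*$ is $T_{\rm K}$ at $\Delta=0$. As $x\to0$,

$$
\int_{\varepsilon<0}\frac{\rho\,d\varepsilon}{x-\varepsilon}=-\rho(0)\ln x+{\rm const}+o(1),
$$

and the first two derivatives are asymptotic to those of the logarithm. Equation (3) then reduces to $T_{\rm K}(T_{\rm K}+2\Delta)=T_*^2$. Since $\chi_0=d^2T_{\rm K}/d\Delta^2$, we find

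$$
T_{\rm K}=\sqrt{T_*^2+\Delta^2}-\Delta,\qquad\chi_0=\frac{T_*^2}{(T_*^2+\Delta^2)^{3/2}},\qquad\lim_{N\to\infty}\frac{\chi(T_{\rm d})}{\ln N}=\frac{T_{\rm K}}{4(T_*^2+\Delta^2)}\quad(\Delta>0).\tag{20}
$$

The first formula agrees with equation (5) of [13], where $T_{\rm K}$ is measured from the midpoint of the two levels. The other two quantities *decrease* with $\Delta$. In contrast, equation (9) of [13] gives the increasing function $(T_*^2+2\Delta^2)/(T_*^2\sqrt{T_*^2+\Delta^2})$ for $\chi_0$. That expression is the second derivative with the boson amplitude and the Lagrange multiplier held fixed. Both respond to the strain at first order when $\Delta\ne0$, and their response cannot be dropped.

**Cubic compounds.** In CeTe the lowest multiplet is $\Gamma_7$. A quadrupole operator vanishes within $\Gamma_7$ and is traceless within $\Gamma_8$. By (14), $a=b=0$, so no dip grows with $\ln N$. At fixed temperature $\chi$ tends to $\chi_{\rm ion}$. For the strain operator of [14] and a splitting $\Delta$, this is $2\beta/(e^{\beta\Delta}+2)$, which has a maximum. That peak therefore survives beyond mean field at large $N$, but its origin is ionic. A $\Gamma_8$ ground multiplet has $a>0$ and $b=0$, and falls under the first line of (16).

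## 5. Concluding remarks

We have determined the free energy of the infinite-$U$ Anderson lattice at large $N$, with power law errors, from $T=0$ through the Kondo crossover. Unless $a=b=0$, the elastic constant has a dip whose position and depth are given by (16) and (17). No mean field or single site approximation enters.

The magnetic field problem raised in [13] is covered by including the Zeeman energy of the f-level in $h$. If the field leaves one lowest level, then $a=0$. Provided $q_0\ne q_1$, there is a peak of height $(q_0-q_1)^2/4T_{\rm d}+O(1)$ at $T_{\rm d}\simeq T_{\rm K}/\ell$, with $T_{\rm K}$ evaluated in the field.

Three limitations should be stated.

- The required $N$ depends on the model parameters, and we have not shown that $N=4$ or $6$ is large enough.
- In our scaling the Fermi level hardly moves. The large shift found in [13], which comes from a dilute conduction band, is outside the theorems.
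- Below $T=N^{-\gamma}$ we control the energy and the response to finite strain, but not the linear response. Ordering at such temperatures is not excluded.

## References

[1] Rajan V T 1983 *Phys. Rev. Lett.* **51** 308

[2] Bazhanov V V, Lukyanov S L and Tsvelik A M 2003 arXiv:cond-mat/0305237

[3] Desgranges H-U 2015 arXiv:1504.07216

[4] Varma C M and Yafet Y 1976 *Phys. Rev. B* **13** 2950

[5] Gunnarsson O and Schönhammer K 1983 *Phys. Rev. B* **28** 4315

[6] Ramakrishnan T V and Sur K 1982 *Phys. Rev. B* **26** 1798

[7] Bickers N E 1987 *Rev. Mod. Phys.* **59** 845

[8] Coleman P 1983 *Phys. Rev. B* **28** 5255

[9] Read N, Newns D M and Doniach S 1984 *Phys. Rev. B* **30** 3841

[10] Cox D L 1987 *Phys. Rev. B* **35** 4561

[11] Goto T *et al* 1988 *J. Phys. Soc. Jpn.* **57** 2612

[12] Matsui H *et al* 1988 *J. Magn. Magn. Mater.* **76/77** 321

[13] Harigaya K and Gehring G A 1993 *J. Phys.: Condens. Matter* **5** 5277 (arXiv:cond-mat/9305013)

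[14] Harigaya K and Gehring G A 1993 arXiv:cond-mat/9309041

[15] Kato T 1966 *Perturbation Theory for Linear Operators* (Berlin: Springer) ch II §6

[16] Grewe N and Keiter H 1981 *Phys. Rev. B* **24** 4420

[17] Werner P, Comanac A, de' Medici L, Troyer M and Millis A J 2006 *Phys. Rev. Lett.* **97** 076405

[18] Gruber C and Kunz H 1971 *Commun. Math. Phys.* **22** 133
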